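\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xar}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{para}[theorem]{}

\begin{document}

\title[Depth of higher associated graded modules]{The extended Rees module and \\ depth of higher associated graded modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,\m)$ be a Noetherian local ring of depth at least two. Puthenpurakal showed that one graded component of an Ext module decides whether $\depth G_{\m^n}(A)\geq 2$ for all $n\gg 0$. We give a short proof, by comparing the kernels of $t^{-1}$ and $t^{-n}$ on the second local cohomology of the extended Rees module. The proof applies to modules and to all ideals of grade at least two, and it gives an explicit bound for $n$.
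\end{abstract}

\maketitle

\section*{Introduction}

Let $(A,\m)$ be a Noetherian local ring, $I$ an ideal and $M$ a finitely generated $A$-module. Write $G_I(M)=\bigoplus_{j\geq 0}I^jM/I^{j+1}M$ for the associated graded module. Elias \cite{El} showed that the depth of $G_{I^n}(A)$ does not depend on $n$ once $n$ is large. The main theorem of Puthenpurakal's paper \cite{Pu} says, for $I=\m$, when this eventual depth is at least two.

\medskip
\noindent\textbf{Theorem \ref{main}} (\cite[Theorem 9.4]{Pu}).
\textit{Suppose that $\depth A\geq 2$, and put $k=A/\m$. Write $G_\m(A)=R/\q$, with $R=k[X_1,\ldots,X_s]$ standard graded and $\q$ homogeneous. Then $\depth G_{\m^n}(A)\geq 2$ for all $n\gg0$ if and only if}
\[
\Ext^{s-1}_R(G_\m(A),R)_{-(s-1)}=0.
\]

By local duality the displayed condition means $H^1(G_\m(A))_{-1}=0$. In this form the criterion is proved in \cite[Proposition 9.3]{Pu} for modules and ideals of definition. That proof studies the local cohomology of $L^I(M)=\bigoplus_{j\geq0}M/I^{j+1}M$ below $\depth M$. It shows that these cohomology modules are $*$-Artinian. It then enlarges the residue field and inducts modulo superficial elements to see that their components have finite length, and uses Matlis duality to see that the lengths grow polynomially. A formula for the eventual depth follows, and an argument with Nakayama's lemma brings the condition back to $G_I(M)$. See \cite[3.4, 6.4, 7.5, 8.3]{Pu}. The proof given here needs none of these steps.

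\medskip
\noindent\textbf{Technique:}
Let $K$ be the second local cohomology of the extended Rees module of $M$, and let $u=t^{-1}$. If $\grade(I,M)\geq2$, one long exact sequence gives
\[
H^1(G_{I^n}(M))_j\cong\ker\bigl(u^n\colon K_{nj+n}\xar K_{nj}\bigr)
\qquad (n\geq1,\ j<0).
\]
The module $K$ is the same for every $n$. So the criterion comes down to the fact that a map is injective if and only if its powers are.

\medskip
\noindent\textbf{Applications:}

\noindent\textbf{I.} We obtain the criterion for every pair $I,M$ with $\grade(I,M)\geq 2$; see Proposition \ref{crit}. No lengths occur in the proof, so $I$ need not be an ideal of definition.

\noindent\textbf{II.} When the criterion is satisfied, its conclusion holds for every $n\geq\max\{1,\reg G_I(M)\}$; see \ref{bound}.

\noindent\textbf{III.} The remaining conditions in \cite[Proposition 9.3]{Pu}, and the bound for the Ratliff-Rush filtration in \cite[Theorem 4.3]{Pu}, can be read off from the same module; see \ref{L} and \ref{RR}.

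\medskip
The ingredients are known, and our contribution is the direct route from them to the criterion. Passing to powers of $I$ by the Veronese functor is the method of Hoa \cite{Hoa}, of Huckaba and Marley \cite{HM}, and of \cite{Pu} itself. A theorem of Sancho de Salas \cite[Theorem 4.3]{Li} already describes the Cohen-Macaulay property of $G_{I^n}(A)$, $n\gg0$, by cohomology on the blowup. Local cohomology of extended Rees algebras was studied by Blancafort \cite{Bl}. The computation in our Lemma \ref{van} appears in the work of Ghosh, Mallick and Puthenpurakal \cite[Lemma 2.5]{GMP}, who carry the method of $L^I(M)$ and superficial elements over to arbitrary ideals. Lemma \ref{gap} is a familiar property of $H^1$; its analogue for $L^I(M)$ is in \cite[9.3]{Pu} and \cite[Lemma 3.3]{GMP}. For parameter ideals, Saikia and Saloni \cite[Section 2]{SS} also derive depth of high powers from vanishing in negative degrees. All the lemmas we need are proved below.

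Section 1 recalls standard facts on local cohomology. Section 2 sets up the exact sequence, and Section 3 proves the criterion and the theorem. Section 4 contains \textbf{II} and \textbf{III}, and is not needed for the theorem.

\section{Preliminaries}

\begin{para}\textbf{Notation:}
Throughout, $(A,\m)$ is Noetherian local, $I=(x_1,\ldots,x_m)$ is a proper ideal and $M\neq0$ is a finitely generated $A$-module. We put $I^j=A$ for $j\leq0$. Let $\R=A[It]$ be the Rees ring. For any graded $\R$-module $N$ we write $H^i(N)=H^i_{\R_+}(N)$. This is the cohomology of the \v{C}ech complex
\[
0\xar N\xar\bigoplus_l N_{y_l}\xar\bigoplus_{l<l'}N_{y_ly_{l'}}\xar\cdots,
\qquad y_l=x_lt.
\]
Likewise $H^i(G_{I^n}(M))$ is taken with respect to the irrelevant ideal of $A[I^nt^n]$, or equivalently of $G_{I^n}(A)$, with $I^nt^n$ placed in degree one.
\end{para}

\begin{para}\label{facts}
We use the following textbook facts.
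\begin{enumerate}[\rm (a)]
\item If $N$ is finitely generated then $H^i(N)_j=0$ for $j\gg0$ \cite[15.1.5]{BS}.
\item If $\R_+$ contains an $N$-sequence of length $g$ then $H^i(N)=0$ for $i<g$. Here $N$ need not be finitely generated.
\item Put $N^{\langle n\rangle}=\bigoplus_jN_{nj}$, a graded module over $A[I^nt^n]$. Then $H^i(N^{\langle n\rangle})_j=H^i(N)_{nj}$, as one sees from the \v{C}ech complex on $y_1^n,\ldots,y_m^n$.
\item If $M/IM$ has finite length then $\grade(I,M)=\depth M$, and $\depth G_{I^n}(M)$ is the least $i$ with $H^i(G_{I^n}(M))\neq0$.
\end{enumerate}
\end{para}

\begin{lemma}\label{gap}
Let $N$ be a graded $\R$-module with $N_j=0$ for $j<0$. If $H^1(N)_{-1}=0$ then $H^1(N)_j=0$ for all $j<0$.
\end{lemma}

\begin{proof}
For $j<0$ there are no \v{C}ech $1$-coboundaries of degree $j$, so $H^1(N)_j$ is the module of $1$-cocycles of degree $j$. Let $z=(z_l)\in\bigoplus_lN_{y_l}$ be such a cocycle. For each $l$ the cocycle $y_l^{-1-j}z$ has degree $-1$, and hence is zero. Since $y_l$ acts bijectively on $N_{y_l}$, we get $z_l=0$.
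\end{proof}

\section{The extended Rees module and powers of $I$}

\begin{para}\textbf{Setup:}
Consider the graded $\R$-modules
\[
E=\bigoplus_{j\in\Z}I^jMt^j\ \subseteq\ T=M[t,t^{-1}].
\]
Multiplication by $u=t^{-1}$ is an injective $\R$-linear endomorphism of $E$ of degree $-1$. It induces an endomorphism of each $H^i(E)$, also written $u$.
\end{para}

\begin{lemma}\label{van}
\begin{enumerate}[\rm 1.]
\item For each $i$ we have $H^i(E)_j=0$ for $j\gg0$.
\item If $\grade(I,M)\geq2$ then $H^0(E)=0$, and $H^1(E)_j=0$ for $j\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The submodule $E_{\geq0}$ is finitely generated over $\R$. The quotient $E/E_{\geq0}$ lives in negative degrees, so it is $\R_+$-torsion and its cohomology also lives in negative degrees. Thus $H^i(E)_j=H^i(E_{\geq0})_j$ for $j\geq0$, and \ref{facts}(a) applies.

2. Let $a,b\in I$ be an $M$-sequence. As $t$ acts bijectively on $T$, the elements $at,bt$ form a $T$-sequence. So $H^0(T)=H^1(T)=0$ by \ref{facts}(b). Hence $H^0(E)=0$ and $H^1(E)\cong H^0(T/E)\subseteq T/E$. Finally $(T/E)_j=M/I^jM=0$ for $j\leq0$.
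\end{proof}

\begin{para}\textbf{The exact sequence:}
Let $n\geq1$. The component of $E/u^nE$ in degree $nj$ is $I^{nj}M/I^{nj+n}M$, which is zero for $j<0$. So $(E/u^nE)^{\langle n\rangle}=G_{I^n}(M)$. Take the cohomology sequence of
\[
0\xar E(n)\xrightarrow{\ u^n\ }E\xar E/u^nE\xar0
\]
in degree $nj$. By \ref{facts}(c) it reads
\begin{equation}\label{les}
\begin{split}
\cdots&\xar H^i(E)_{nj+n}\xrightarrow{\ u^n\ }H^i(E)_{nj}\xar H^i(G_{I^n}(M))_j\\
&\xar H^{i+1}(E)_{nj+n}\xrightarrow{\ u^n\ }H^{i+1}(E)_{nj}\xar\cdots.
\end{split}
\end{equation}
Put $K=H^2(E)$. Whenever $H^1(E)_{nj}=0$, we obtain
\begin{equation}\label{ker}
H^1(G_{I^n}(M))_j\cong\ker\bigl(u^n\colon K_{nj+n}\xar K_{nj}\bigr).
\end{equation}
If $\grade(I,M)\geq2$, then \eqref{ker} holds for all $n\geq1$ and $j\leq0$, by Lemma \ref{van}.2.
\end{para}

\section{The criterion for depth at least two}

\begin{proposition}\label{crit}
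Assume $\grade(I,M)\geq2$. Then the conditions below are equivalent.
\begin{enumerate}[\rm 1.]
\item $H^1(G_I(M))_{-1}=0$.
\item $H^0(G_{I^n}(M))=H^1(G_{I^n}(M))=0$ for all $n\gg0$.
\item $H^1(G_{I^n}(M))_{-1}=0$ for some $n\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
$1\Rightarrow2$. By Lemma \ref{gap} we have $H^1(G_I(M))_j=0$ for all $j<0$. By \eqref{ker} with $n=1$, this says that $u$ is injective on $K_{\leq0}=\bigoplus_{j\leq0}K_j$. Since $u$ maps $K_{\leq0}$ into itself, every power of $u$ is injective on $K_{\leq0}$.

By Lemma \ref{van}.1 there is $n_0\geq1$ with $H^1(E)_j=K_j=0$ for all $j\geq n_0$. Let $n\geq n_0$. Together with Lemma \ref{van}.2 this gives $H^0(E)=0$ and $H^1(E)_{nj}=0$ for \emph{every} $j\in\Z$. So $H^0(G_{I^n}(M))=0$ by \eqref{les}, and \eqref{ker} holds for every $j$. The kernel in \eqref{ker} is zero for $j\geq0$ because $K_{nj+n}=0$. It is zero for $j<0$ because $K_{nj+n}\subseteq K_{\leq0}$.

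$2\Rightarrow3$ is trivial.

$3\Rightarrow1$. By \eqref{ker} with $j=-1$, the map $u^n$ is injective on $K_0$. Then so is $u$, and the kernel of $u$ on $K_0$ is $H^1(G_I(M))_{-1}$.
\end{proof}

If $M/IM$ has finite length and $\depth M\geq2$, then by \ref{facts}(d) the proposition applies, and condition 2 says that $\depth G_{I^n}(M)\geq2$ for all $n\gg0$.

\begin{theorem}\label{main}
Suppose that $\depth A\geq 2$, and put $k=A/\m$. Write $G_\m(A)=R/\q$, with $R=k[X_1,\ldots,X_s]$ standard graded and $\q$ homogeneous. Then $\depth G_{\m^n}(A)\geq 2$ for all $n\gg0$ if and only if
\[
\Ext^{s-1}_R(G_\m(A),R)_{-(s-1)}=0.
\]
\end{theorem}

\begin{proof}
Graded local duality \cite[3.6.19]{BH} states that
\[
\Hom_k\bigl(H^i_{R_+}(N)_j,k\bigr)\cong\Ext^{s-i}_R(N,R)_{-j-s}
\]
for every finitely generated graded $R$-module $N$. With $N=G_\m(A)$, $i=1$ and $j=-1$, the vanishing in the theorem becomes $H^1(G_\m(A))_{-1}=0$. Now apply Proposition \ref{crit} with $I=\m$ and $M=A$.
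\end{proof}

\section{Further applications}

\begin{para}\label{bound}\textbf{A bound for $n$:}
Put $a_i=\sup\{j\mid H^i(G_I(M))_j\neq0\}$, so that $\reg G_I(M)=\max_i\{a_i+i\}$. By \eqref{les} with $n=1$, the map $u\colon H^i(E)_{j+1}\to H^i(E)_j$ is onto for $j>a_i$. Descending induction from Lemma \ref{van}.1 gives
\begin{equation}\label{end}
H^i(E)_j=0\quad\text{for } j>a_i.
\end{equation}
This is a standard argument; compare \cite{Tr}. In the proof of Proposition \ref{crit} we may therefore take $n_0=1+\max\{0,a_1,a_2\}$, which is at most $\max\{1,\reg G_I(M)\}$. In particular, let $M/IM$ have finite length and $\depth M\geq2$. If $\depth G_{I^n}(M)\geq2$ for one $n\geq1$, then the same is true for all $n\geq\max\{1,\reg G_I(M)\}$.
\end{para}

\begin{para}\label{L}\textbf{The module $L^I(M)$:}
Assume $\grade(I,M)\geq2$, and put $L=L^I(M)$, so that $L(-1)=T/E$. Since $H^1(T)=0$, we have $H^1(T/E)=\ker(K\to H^2(T))$. Every element of $T/E$, and so of $H^1(T/E)$, is killed by a power of $u$, while $u$ is bijective on $H^2(T)$. Hence
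\[
H^1(L)_{j-1}\cong\{z\in K_j\mid u^nz=0\text{ for some }n\geq1\}.
\]
Thus $H^1(L)_{-1}=0$ if and only if $u$ is injective on $K_0$, and $H^1(L)_j=0$ for all $j<0$ if and only if $u$ is injective on $K_{\leq0}$. By \eqref{ker} and Lemma \ref{gap}, both are equivalent to $H^1(G_I(M))_{-1}=0$.

This recovers all of \cite[Proposition 9.3]{Pu}. There $M/IM$ has finite length and cohomology is taken with respect to $\m\oplus\R_+$. The cohomology modules are the same as ours, because $L$ and $G_I(M)$ are then $\m$-torsion.
\end{para}

\begin{para}\label{RR}\textbf{The Ratliff-Rush filtration:}
Assume only that $\grade(I,M)\geq1$. For $j\geq1$, the Ratliff-Rush submodule $\wt{I^jM}=\bigcup_{l\geq0}(I^{j+l}M:_MI^l)$ satisfies $\wt{I^jM}/I^jM=H^0(T/E)_j$ by the definition of $H^0$. As $H^0(T)=0$, this module embeds in $H^1(E)_j$. So \eqref{end} gives $\wt{I^jM}=I^jM$ for $j>a_1$. This is \cite[Theorem 4.3]{Pu}, by essentially the argument given there.
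\end{para}

\end{document}
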